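\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Df}[Th]{Definition}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ro}{\mathbb R}
\newcommand{\Bo}{\mathbb B}
\newcommand{\Hd}{\mathcal H^{d}}
\newcommand{\Hc}{\mathcal H^{d}_{\infty}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Traces of Plurisubharmonic Functions to Fractal Sets of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend A.~Brudnyi's Remez type inequality from subharmonic functions in the plane to all plurisubharmonic functions in $\Co^n$, and find the critical value of its coefficient. On a $d$-set, however small $d$ is, the inequality holds if and only if the set stays uniformly away from complex hyperplanes at every scale. The BMO-property, the reverse H\"older inequality and a Skoda type theorem follow for the traces.
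\end{abstract}

\section{Introduction.}

{\bf 1.1.} Let $B(x,t)\subset\Co^n$ be the closed ball with center $x$ and radius $t$, and let $\Bo_s=\{|z|<s\}$. A compact set $K$ of positive diameter belongs to $\mathcal A(d,a)$ if its Hausdorff measure satisfies
$$
\Hd(K\cap B(x,t))\le at^d\qquad(x\in K,\ 0<t\le\diam K).
$$
It is a {\em $d$-set} if these measures are also at least $bt^d$ for some $b>0$. We write $\Hc(\omega)$ for the infimum of $\sum t_i^d$ over all countable coverings of $\omega$ by balls $B(x_i,t_i)$. Moving the centers to $K$ shows that
\begin{equation}\label{content}
\Hd(\omega)\le 2^da\,\Hc(\omega)\qquad(\omega\subset K\in\mathcal A(d,a)).
\end{equation}

Fix $0<r<1$ and consider plurisubharmonic ({\em psh}) functions $f$ on $\Bo_1$ with
\begin{equation}\label{class}
\sup_{\Bo_1}f\le M_1,\qquad \sup_{\Bo_r}f\ge M_2 .
\end{equation}
For $n=1$, Brudnyi [Br1, Th.~1.1] proved that
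\begin{equation}\label{old}
\sup_{B(x,t)}f\le\sup_\omega f+c(r)(M_1-M_2)\log\frac{4eta^{1/d}}{r(d\epsilon)^{1/d}}
\end{equation}
if $\omega\in\mathcal A(d,a)$, $\Hd(\omega)\ge\epsilon$ and $\omega\subset B(x,t)\subset B(x,t/r)\subset\Bo_r$. He deduced that traces of subharmonic functions to $d$-sets belong to BMO and that their exponentials satisfy a reverse H\"older inequality. For $n\ge2$ a piece of a $d$-set can lie in a complex hypersurface, and all this breaks down. Accordingly [Br1] treats in $\Co^n$ only the functions $\log|F|$, where $F$ is a holomorphic map with isolated elliptic zeros.

We keep the whole class (\ref{class}) and determine the $d$-sets on which such an inequality is true. It turns out that only hyperplanes have to be tested. In this paper a {\em hyperplane} $\Pi$ is a complex affine hyperplane (a point if $n=1$), and $\Pi(s)=\{z:\dist(z,\Pi)\le s\}$.

\begin{Df}\label{flat}
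The flat dimension $\sigma(K)$ of a set $K\subset\Co^n$ is the infimum of the $\sigma\ge0$ for which there is $L$ with the following property. For every ball $B(x,t)$, hyperplane $\Pi$ and $0<\eta\le1$, the set $K\cap B(x,t)\cap\Pi(\eta t)$ can be covered by at most $L\eta^{-\sigma}$ balls of radius $\eta t$.
\end{Df}

Always $\sigma(K)\le2n-2$, so $\sigma(K)=0$ in the plane. The real points of $\Pi(s)$ lie within $\sqrt2s$ of a real hyperplane of $\Ro^n$, so $\sigma(K)\le n-1$ for $K\subset\Ro^n$. For fractal sets $\sigma(K)$ can be much smaller.

\begin{Th}\label{main}
Let $K\subset\Co^n$, $d>\sigma(K)$ and
$$
c>c_*:=\frac{1}{(d-\sigma(K))\log\frac{1+r^2}{2r}} .
$$
There is a constant $C=C(K,d,r,c)$ such that
\begin{equation}\label{remez}
\sup_{B(x,t)}f\le\sup_\omega f+c\,(M_1-M_2)\log\frac{Ct^d}{\Hc(\omega)}
\end{equation}
for every psh $f$ satisfying (\ref{class}), every $B(x,t)\subset\Bo_r$ and every $\omega\subset K\cap B(x,t)$ with $\Hc(\omega)>0$. The same $C$ serves for all homothetic copies $z+\lambda K$, $\lambda>0$.
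\end{Th}

In view of (\ref{content}), the case $K=\Co$ is an inequality of the form (\ref{old}); see also Remark \ref{plane}. For $d$-sets neither the hypothesis $d>\sigma(K)$ nor the value $c_*$ can be improved. To say this precisely we use the complex analog of a notion from [BFKRW].

\begin{Df}
A compact set $K\subset\Co^n$ of positive diameter is diffuse if there is $0<\delta\le1$ such that $K\cap B(x,t)\not\subset\Pi(\delta t)$ for all $x\in K$, $0<t\le\diam K$ and all hyperplanes $\Pi$.
\end{Df}

\begin{Th}\label{sharp}
Let $K\subset\Co^n$ be a $d$-set, $d>0$.

{\rm(a)} $d>\sigma(K)$ if and only if $K$ is diffuse.

{\rm(b)} If $K\subset\Bo_r$, then (\ref{remez}) holds with some $c,C>0$ independent of $f,x,t,\omega$ if and only if $K$ is diffuse.

{\rm(c)} If (\ref{remez}) holds with the same $c,C>0$ for all homothetic copies of $K$, then $c\ge c_*$.
\end{Th}

Every $\Co^n$ contains diffuse $d$-sets with $d$ arbitrarily small. In fact, a set that is self-similar under complex similarities is diffuse unless it lies in a hyperplane (Example \ref{self}). The diffuse subsets of $\Ro^n$ are the sets preserving Markov's inequality in the sense of [JW, Ch.~II].

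\medskip
{\bf 1.2.} We turn to the BMO-property and the reverse H\"older inequality. Let $\mu$ be a finite Borel measure whose support $K$ is compact and of positive diameter. Assume that $\mu$ is {\em doubling}, i.e., $\mu(B(x,2t))\le D\mu(B(x,t))$ for $x\in K$, $t>0$. Denote by $\alpha(\mu)$ the supremum of the $\alpha\ge0$ such that, for some $L\ge1$,
\begin{equation}\label{decay}
\mu(B(x,t)\cap\Pi(\eta t))\le L\eta^\alpha\mu(B(x,t))
\end{equation}
for all $x\in K$, $0<t\le\diam K$, $\eta>0$ and all $\Pi$. We shall see that $\alpha(\mu)>0$ exactly when $K$ is diffuse, and that $\alpha(\Hd|_K)=d-\sigma(K)$ for a $d$-set.

\begin{Th}\label{trace}
Let $\mu$ be a doubling measure with diffuse support $K$, and let $f$ be psh near $K$. Let $\nu_K$ be the supremum of the Lelong numbers of $f$ on $K$. If $p>0$ and $p\nu_K<\alpha(\mu)$, then there is $C$ such that
\begin{equation}\label{JN}
\mu\Big\{y\in B:\ f(y)<\sup_{K\cap B}f-\lambda\Big\}\le Ce^{-p\lambda}\mu(B)\qquad(\lambda>0)
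\end{equation}
for all balls $B$ centered on $K$. Moreover, $f\in BMO(K,\mu)$, $e^{-pf}\in L^1(\mu)$, and
$$
\Big(\frac1{\mu(B)}\int_Be^{qf}d\mu\Big)^{1/q}\le\frac{C}{\mu(B)}\int_Be^fd\mu\qquad(1\le q\le\infty).
$$
\end{Th}

Here and below psh functions are not identically $-\infty$ on any component of their domain, and $\log|z|$ has Lelong number $1$ at $0$. For Lebesgue measure on a ball $\alpha(\mu)=2$, and the integrability statement becomes Skoda's theorem [S] with its sharp constant.

\medskip
{\bf 1.3.} The earlier Remez type inequalities for general fractal sets in several variables concern dimensions above that of a hypersurface. Zeriahi [Z] proved Cartan type estimates for psh functions in terms of Hausdorff contents with $d>2n-2$. In the same range A.~and Yu.~Brudnyi [BB] proved an analog of (\ref{old}) for polynomials. They asked whether its constants can be taken independent of the degree, and whether it holds in $\Ro^n$ for $d>n-1$. Corollary \ref{lelong} gives both statements, though our main interest is in smaller $d$. The recent inequality of Chen and Huang [CH] on spheres also requires codimension less than one. For Lebesgue measure on $\Ro^n$ and on generic subspaces see [Br2] and [BJZ].

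For small $d$ the closest result I know is due to Kleinbock, Lindenstrauss and Weiss [KLW, Sect.~7], who introduced the real form of (\ref{decay}). Their sublevel set estimate for smooth functions has, for polynomials of degree $k$, the exponent $\alpha/(2^{k+1}-2)$. Corollary \ref{measures} replaces this by $\beta/k$ for any $\beta<\alpha$, with a constant independent of $k$. Estimates for analytic functions and self-similar measures, which need not be doubling, are given in [BY]. Bialas-Ciez and Pierzcha\l a [BP] recently showed that the global Markov inequality on $K$ implies H\"older continuity of its Green function. That theorem concerns $K$ as a whole, whereas (\ref{remez}) concerns all its subsets.

The method adapts ideas from elliptic equations. Lemma \ref{split} is a cone-splitting statement in the sense of Cheeger and Naber [CN]; compare Chu's lemma for $F$-subharmonic functions [C] and Logunov's simplex lemma [L]. Sorting points by their sequences of good and bad scales also comes from [CN]. The decrease of a doubling index under subdivision was used for Remez type inequalities by Logunov and Malinnikova [LM].

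\section{A Version of Cartan's Lemma in $\Co^n$.}

For $f$ psh near $B(y,s)$ put
$$
F(y,s)=\max_{B(y,s)}f,\qquad \nu(y,s)=s\,\frac{\partial^+F}{\partial s}(y,s).
$$
We use the following standard facts (see, e.g., [H, Ch.~IV]). The maximum is finite and is attained on the boundary sphere. The function $F(y,s)$ is nondecreasing and convex in $\log s$, hence also continuous in $y$, and it tends to $f(y)$ as $s\to0$. Thus $\nu(y,s)$ is nonnegative and nondecreasing in $s$, and
\begin{equation}\label{integral}
F(y,s)-f(y)=\int_0^s\nu(y,\tau)\frac{d\tau}{\tau}.
\end{equation}
The limit $\nu(y,0+)$ is the Lelong number of $f$ at $y$.

By (\ref{integral}), a lower bound for $f(y)$ amounts to the decay of $\nu(y,s)$ as $s\to0$. The next lemma shows that at each scale $\nu$ drops by a fixed factor, except near a single hyperplane.

\begin{Lm}\label{split}
Let $0<\eta\le1$, $T=100/\eta$, $A=2T^3$ and $\theta=1-T^{-3}$. Let $P\subset\Co^n$ have diameter at most $2s$, and let $f$ be psh in an open set containing all the balls $B(y,As)$, $y\in P$. If
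$$
\nu(y,s)>\theta\,\nu(y,As)\qquad(y\in P),
$$
then $P\subset\Pi(\eta s)$ for some hyperplane $\Pi$.
\end{Lm}

\pf{Proof} We may assume that $s=1$ and $0\in P$. The hypothesis forces $\nu(0,A)>0$. Put $R=T^2$ and normalize $f$ so that $\nu(0,A)=1$ and $F(0,R)=0$. Then $\theta\le\nu(0,\tau)\le1$ for $1\le\tau\le A$. Choose $z_0$ with $|z_0|=R$ and $f(z_0)=0$. We show that $\Pi=z_0^\perp$ works. Fix $y\in P$ and set $v=\langle y,z_0\rangle/R$, so that $|v|=\dist(y,\Pi)\le|y|\le2$.

First we bound $\nu(y,\cdot)$ from below. We have
\begin{align*}
\nu(y,A)\log2&\ge F(y,A)-F(y,A/2)\ge F(0,A-2)-F(0,A/2+2)\\
&\ge\theta\log\frac{2T^3-2}{T^3+2}\ge\theta(1-5T^{-3})\log2 .
\end{align*}
Together with the hypothesis this gives, for $\varepsilon=7T^{-3}$,
\begin{equation}\label{lower}
\nu(0,\tau)\ge1-\varepsilon,\qquad\nu(y,\tau)\ge1-\varepsilon\qquad(1\le\tau\le A).
\end{equation}
Note that $\varepsilon\log T\le1/R$, because $T\ge100$.

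Now restrict $f$ to the complex line through $y$ and $z_0$. Put
$$
z(\zeta)=y+\zeta(z_0-y),\qquad g(\zeta)=f(z(\zeta))-\log|\zeta|\qquad(1/T\le|\zeta|\le T).
$$
Since $|z(\zeta)|\le T(R+3)\le A$, the function $g$ is subharmonic near this annulus. Also $g(1)=0$. On the outer circle the bound $\nu(0,\cdot)\le1$ yields
\begin{equation}\label{outer}
g(\zeta)\le F(0,T(R+3))-\log T\le\log\frac{R+3}{R}\le\frac3R\qquad(|\zeta|=T).
\end{equation}

On the inner circle $|\zeta|=1/T$ we estimate $g$ twice. Using balls centered at $y$, we have $|z(\zeta)-y|\le(R+2)/T$ and $F(y,R-2)\le F(0,R)=0$. So by (\ref{lower})
$$
g(\zeta)\le(1-\varepsilon)\log\frac{R+2}{T(R-2)}+\log T\le\varepsilon\log T+\frac4{R-2}\le\frac6R .
$$
Using balls centered at $0$, we have $1\le|z(\zeta)|\le R$, and $z(\zeta)/\zeta=z_0+wy$ with $w=1/\zeta-1$. So by (\ref{lower}) again
$$
g(\zeta)\le(1-\varepsilon)\log\frac{|z(\zeta)|}R+\log T=\varepsilon\log T+(1-\varepsilon)\log\frac{|z_0+wy|}{R},
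$$
where
$$
\log\frac{|z_0+wy|}R\le\frac{\re(wv)}R+\frac{|w|^2|y|^2}{2R^2}\le\frac{\re(v/\zeta)+5}{R}.
$$
The two estimates combine to
\begin{equation}\label{inner}
Rg(\zeta)\le6+(1-\varepsilon)\min\{0,\re(v/\zeta)\}\qquad(|\zeta|=1/T).
\end{equation}

Suppose $v\ne0$. Put $\xi=v/(|v|T\zeta)$ and consider the harmonic function
$$
h(\zeta)=\frac12\re\xi-\frac14\re(\xi^2)-\frac14\Big(1+\frac{\log|\xi|}{2\log T}\Big)+\frac1{T^2}.
$$
On the inner circle $\xi=e^{i\varphi}$, and $h\ge\frac12(\cos\varphi-\cos^2\varphi)\ge\min\{0,\cos\varphi\}$. On the outer circle $|\xi|=T^{-2}$, and $h\ge0$. By (\ref{outer}), (\ref{inner}) and the maximum principle, $Rg\le6+(1-\varepsilon)|v|Th$ throughout the annulus. At $\zeta=1$ we have $|\xi|=1/T$, so
$$
(1-\varepsilon)h(1)\le(1-\varepsilon)\Big(\frac1{2T}+\frac5{4T^2}-\frac18\Big)\le-\frac19 .
$$
Therefore $0\le6-|v|T/9$, that is, $|v|\le54/T<\eta$.\fin

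To treat Hausdorff contents and doubling measures at once, we allow a general weight on the exceptional balls.

\begin{Df}
Let $K\subset\Co^n$ and let $\mathcal B$ be a family of closed balls. A function $\Phi:\mathcal B\to(0,\infty)$ is an $(\alpha,L)$-gauge for $K$ if, for every $B\in\mathcal B$ of radius $t$, every $\Pi$ and every $0<\eta\le1$, the set $K\cap B\cap\Pi(\eta t)$ is covered by finitely many $B_i\in\mathcal B$ of radius $\eta t$ with
$$
\sum\Phi(B_i)\le L\eta^\alpha\Phi(B).
$$
\end{Df}

\begin{Th}\label{cartan}
Let $\Phi$ be an $(\alpha,L)$-gauge for $K$, and let $0<\beta<\alpha$, $0<\kappa\le1$. There are $\gamma\in(0,\beta)$ and $C\ge1$, depending only on $\alpha,\beta,L,\kappa$, with the following property.

Let $B=B(x,t)\in\mathcal B$ and $E\subset K\cap B$, and let $f$ be psh in an open set containing all $B(y,\kappa t)$, $y\in E$. For each $0<H\le1$ there is an at most countable family of balls $B_i\in\mathcal B$ with
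$$
\sum\Phi(B_i)\le H^\beta\Phi(B)
$$
such that every $y\in E\setminus\bigcup B_i$ satisfies
\begin{align}
F(y,\kappa t)-f(y)&\le\nu(y,\kappa t)\log\frac CH,\label{c1}\\
F(y,s)-f(y)&\le C\nu(y,\kappa t)\Big(\frac s{Ht}\Big)^\gamma\qquad(0<s\le\kappa t).\label{c2}
\end{align}
\end{Th}

\pf{Proof} Fix $0<\eta\le1/3$ with $2L\eta^\alpha\le\eta^\beta$, and take $A,\theta$ from Lemma \ref{split}. Let $k,m$ be the least positive integers with $A\eta^k\le1$ and $A\eta^m\le\kappa$. Put $t_j=\eta^jt$. Call an index $j\ge0$ {\em flat} for $y\in E$ if
$$
j\ge m\quad\mbox{and}\quad\nu(y,t_j)>\theta\,\nu(y,At_j).
$$
For a word $w=w_0\dots w_{j-1}$ in the letters $0,1$, let $E_w$ be the set of $y\in E$ whose flat indices below $j$ are exactly the $i$ with $w_i=1$. Let $|w|=j$, and let $q(w)$ be the number of zeros in $w$.

We claim that $E_w$ is covered by finitely many balls of $\mathcal B$ of radius $t_{|w|}$ whose gauges sum to at most
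\begin{equation}\label{cover}
2^{-|w|}\eta^{\beta|w|-4q(w)}\Phi(B).
\end{equation}
For the empty word take $B$. Let $B'$ be a ball of the covering of $E_w$, $|w|=j$. By Lemma \ref{split}, $E_{w1}\cap B'$ lies in one set $\Pi(\eta t_j)$. It is therefore covered by balls of radius $t_{j+1}$ of total gauge at most $\frac12\eta^\beta\Phi(B')$. The whole of $B'$ lies in at most $9\eta^{-2}\le\eta^{-4}$ sets $\Pi(\eta t_j)$, with $\Pi$ of the form $\{z_1={\rm const}\}$. Hence $E_{w0}\cap B'$ is covered with total gauge at most $\frac12\eta^{\beta-4}\Phi(B')$. Summing over $B'$ proves the claim by induction.

Let $W$ be the set of words that satisfy
\begin{equation}\label{stop}
\eta^{\beta|w|-4q(w)}\le H^\beta
\end{equation}
and have no shorter initial segment satisfying it. No word of $W$ begins with another one, so $\sum_{w\in W}2^{-|w|}\le1$. Let $\{B_i\}$ consist of the coverings of all $E_w$, $w\in W$. By (\ref{cover}) its total gauge is at most $H^\beta\Phi(B)$.

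Take $y\in E\setminus\bigcup B_i$, and let $q_j$ be the number of indices $i<j$ that are not flat for $y$. No word $w$ with $y\in E_w$ satisfies (\ref{stop}). This means that
\begin{equation}\label{many}
q_j>\frac\beta4\,\frac{\log(t_j/(Ht))}{\log\eta}\qquad(j\ge0).
\end{equation}
Given $0<s\le\kappa t$, choose $j$ with $t_{j+1}<s\le t_j$. Some residue class modulo $k$ contains $l\ge(q_j-m)/k$ non-flat indices $i_1<\dots<i_l$ from $[m,j)$. For each of them $\nu(y,t_i)\le\theta\nu(y,At_i)$. Moreover $At_{i_1}\le\kappa t$ and $At_{i_{u+1}}\le t_{i_u}$ for $u<l$. Monotonicity of $\nu$ gives $\nu(y,s)\le\theta^l\nu(y,\kappa t)$, also when $l=0$. By (\ref{many}) we conclude that
$$
\nu(y,s)\le\nu(y,\kappa t)\min\Big\{1,\ C_0\Big(\frac s{Ht}\Big)^\gamma\Big\},\qquad
\gamma=\frac{\beta\log\theta}{4k\log\eta},\quad C_0=\theta^{-m/k}\eta^{-\gamma}.
$$
Here $0<\gamma<\beta$ since $\eta<\theta<1$. Inserting this bound in (\ref{integral}) gives (\ref{c1}) and (\ref{c2}) with $C=e^{C_0/\gamma}$.\fin

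\section{Proof of Theorem \ref{main}.}

It remains to bound $\nu$ in terms of $M_1-M_2$. Put
$$
\rho=\frac{2r}{1+r^2},\qquad N=\frac{M_1-M_2}{\log(1/\rho)} .
$$

\begin{Prop}\label{growth}
For each $\Lambda>1$ there are $\kappa\in(0,1-r)$ and $C_1>0$, depending only on $r$ and $\Lambda$, such that every psh $f$ satisfying (\ref{class}) obeys
$$
\nu(y,\kappa t)\le\Lambda N,\qquad\sup_{B(x,t)}f\le F(y,\kappa t)+C_1N
$$
whenever $y\in B(x,t)\subset\Bo_r$.
\end{Prop}

\pf{Proof} Let $\phi$ be the standard involutive automorphism of $\Bo_1$ exchanging $0$ and $y$. Its explicit form [R, Sect.~2.2] gives
$$
1-|\phi(z)|^2=\frac{(1-|y|^2)(1-|z|^2)}{|1-\langle z,y\rangle|^2},\qquad
|\phi(z)|\ge\frac{\sqrt{1-|y|^2}\,|z-y|}{|1-\langle z,y\rangle|}\ge\frac{1-r}2|z-y| .
$$
By the first formula $|\phi|\le\rho$ on $\Bo_r$. So $\Psi(\tau)=\max_{B(0,\tau)}f\circ\phi$, $0<\tau<1$, is convex in $\log\tau$, with $\Psi\le M_1$ and $\Psi(\rho)\ge M_2$. It follows that $\Psi(\tau)\ge M_1+N\log\tau$ for $\tau\le\rho$. Take $\tau=s/C_r$, where $C_r=2/(\rho(1-r))$. By the second formula $\{|\phi|\le\tau\}\subset B(y,s)$, whence
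\begin{equation}\label{below}
F(y,s)\ge M_1-N\log(C_r/s)\qquad(0<s<1-r).
\end{equation}
Since $F(y,s')\le M_1$ for all $s'<1-r$, convexity gives
$$
\nu(y,s)\le N\,\frac{\log(C_r/s)}{\log((1-r)/s)} .
$$
The fraction tends to $1$ as $s\to0$. Choose $\kappa$ so that it is at most $\Lambda$ at $s=\kappa$. Then $\nu(y,s)\le\Lambda N$ for all $s\le\kappa$, in particular for $s=\kappa t$.

If $2t\le\kappa$, then $\sup_{B(x,t)}f\le F(y,2t)\le F(y,\kappa t)+\Lambda N\log(2/\kappa)$. If $2t>\kappa$, then (\ref{below}) gives $\sup_{B(x,t)}f\le M_1\le F(y,\kappa t)+N\log(2C_r/\kappa^2)$.\fin

\pf{Proof of Theorem \ref{main}} As $c>c_*$, we can choose $\sigma>\sigma(K)$, $0<\beta<d-\sigma$ and $\Lambda>1$ with $\Lambda=c\beta\log(1/\rho)$. By Definition \ref{flat}, the function $\Phi(B(x,t))=t^d$ on the family of all balls is a $(d-\sigma,L)$-gauge for $K$. The same $L$ works for all homothetic copies of $K$.

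Apply Theorem \ref{cartan} with $E=\omega$, with $\kappa$ from Proposition \ref{growth}, and with $H^\beta=\Hc(\omega)/(2t^d)\le1/2$. The radii of the exceptional balls satisfy $\sum t_i^d<\Hc(\omega)$, so these balls miss some $y\in\omega$. By (\ref{c1}) and Proposition \ref{growth},
$$
\sup_{B(x,t)}f\le f(y)+C_1N+\Lambda N\log C+\frac{\Lambda N}\beta\log\frac{2t^d}{\Hc(\omega)} .
$$
Since $\Lambda N/\beta=c(M_1-M_2)$, this is (\ref{remez}) with a new constant $C$.\fin

\begin{Cor}\label{lelong}
Let $K\subset\Co^n$ and $0<\beta<d-\sigma(K)$. There is $C=C(K,d,\beta)$ such that, for every psh $f$ on $\Co^n$ with
\begin{equation}\label{loggrowth}
\sup_{z\in\Co^n}\big(f(z)-\log(1+|z|)\big)<\infty,
\end{equation}
every ball $B(x,t)$ and every $\omega\subset K\cap B(x,t)$ with $\Hc(\omega)>0$,
$$
\sup_{B(x,t)}f\le\sup_\omega f+\frac1\beta\log\frac{Ct^d}{\Hc(\omega)} .
$$
In particular, every polynomial $Q$ of degree $k$ satisfies
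$$
\sup_{B(x,t)}|Q|\le\Big(\frac{Ct^d}{\Hc(\omega)}\Big)^{k/\beta}\sup_\omega|Q| .
$$
\end{Cor}

\pf{Proof} By convexity, (\ref{loggrowth}) implies $\nu\le1$ everywhere. Hence
\begin{equation}\label{double}
\sup_{B(x,t)}f\le F(y,2t)\le F(y,t)+\log2\qquad(y\in B(x,t)).
\end{equation}
Repeat the preceding proof with $\kappa=1$, using these two bounds in place of Proposition \ref{growth}. For polynomials take $f=\frac1k\log|Q|$.\fin

\begin{Rem}\label{plane}
{\rm The proof leaves the endpoint $c=c_*$ undecided for $n\ge2$. In the plane, under the assumptions of (\ref{old}), the classical two-constants argument reaches it:
\begin{equation}\label{planar}
\sup_{B(x,t)}f\le\sup_\omega f+N\log\Big(\frac{1+r^2}{1-r^2}\,2t\,(ea/\epsilon)^{1/d}\Big).
\end{equation}
Indeed, let $g(z)$ be the mean of $\log|(1-\bar\xi z)/(z-\xi)|$ over $\xi\in\omega$ with respect to $\Hd$. It is continuous on the closed unit disk, harmonic off $\omega$ and zero on the unit circle. Put $V=\max g=\max_\omega g$ and $m=\sup_\omega f$; the latter is finite since $\omega$ is not polar. The maximum principle gives $f\le M_1-(M_1-m)g/V$. As $g\ge\log(1/\rho)$ on $\Bo_r$, we get $(M_1-m)/V\le N$, and so $f\le m+N(V-g)$. Finally, $g\ge\log\frac{1-r^2}{2t}$ on $B(x,t)$, and
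$$
V-\log\frac{1+r^2}{2t}\le\int_0^{2t}\min\Big\{1,\frac{as^d}\epsilon\Big\}\frac{ds}s=\frac1d\log\frac{ea(2t)^d}{\epsilon}.
$$
This proves (\ref{planar}). Since $ed\le e^d$ and $\epsilon\le a(2t)^d$, it implies (\ref{old}), including the uniformity in $d$.}
\end{Rem}

\section{Proofs of Theorems \ref{sharp} and \ref{trace}.}

In this section $\mu$ is a doubling measure with compact support $K$, $\Delta=\diam K>0$, and $\mathcal B_K$ is the family of balls centered on $K$ of radius at most $\Delta$. Part (a) of the next lemma is a standard porosity argument; for related statements about real hyperplanes see [KLW] and [BFKRW].

\begin{Lm}\label{geom}
{\rm(a)} $\alpha(\mu)>0$ if and only if $K$ is diffuse.

{\rm(b)} If (\ref{decay}) holds for some $\alpha\ge0$, then $\mu$, as a function on $\mathcal B_K$, is an $(\alpha,L')$-gauge for $K$ with some $L'$.

{\rm(c)} If $K$ is a $d$-set and $\mu=\Hd|_K$, then $\alpha(\mu)=d-\sigma(K)$.
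\end{Lm}

\pf{Proof} (a) If (\ref{decay}) holds with $\alpha>0$, then $K$ is diffuse with any $\delta$ such that $L\delta^\alpha<1$. Conversely, let $K$ be diffuse. Fix $B(x,t)\in\mathcal B_K$ and $\Pi$, and put
$$
S(s)=K\cap B(x,t+s)\cap\Pi(s),\qquad s'=\delta s/8\qquad(0<s\le t).
$$
Let $\{y_i\}$ be a maximal subset of $S(s')$ with mutual distances greater than $2s$. Choose $z_i\in K\cap B(y_i,s/2)$ with $\dist(z_i,\Pi)>\delta s/2=4s'$. The sets $K\cap B(z_i,s')$ are disjoint and lie in $S(s)\setminus S(s')$, while the balls $B(z_i,3s)$ cover $S(s')$. By doubling,
$$
\mu(S(s'))\le D'\big(\mu(S(s))-\mu(S(s'))\big),\qquad D'=D'(D,\delta).
$$
Thus $\mu(S(s'))\le\frac{D'}{D'+1}\mu(S(s))$. Iterating from $\mu(S(t))\le D\mu(B(x,t))$, we obtain (\ref{decay}) with a positive exponent.

(b) Let $\{y_i\}$ be a maximal subset of $K\cap B(x,t)\cap\Pi(\eta t)$ with mutual distances greater than $\eta t$. The balls $B(y_i,\eta t)$ cover this set. With $t'=\min\{2t,\Delta\}$, the sets $K\cap B(y_i,\eta t/2)$ are disjoint and lie in $B(x,t')\cap\Pi(2\eta t')$. Hence
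$$
\sum\mu(B(y_i,\eta t))\le DL(2\eta)^\alpha\mu(B(x,t'))\le2^\alpha D^2L\eta^\alpha\mu(B(x,t)).
$$

(c) If $\sigma(K)<\sigma\le d$, then Definition \ref{flat}, (\ref{content}) and $\mu(B(x,t))\ge bt^d$ give (\ref{decay}) with $\alpha=d-\sigma$. So $\alpha(\mu)\ge d-\sigma(K)$.

Conversely, suppose (\ref{decay}) holds. Since $\mu(B(y_i,\eta t))\ge b(\eta t)^d$, the covering in (b) has at most $L''\eta^{\alpha-d}$ balls. If an arbitrary ball $B(x,t)$ meets $K$, then $K\cap B(x,t)$ lies in a ball of $\mathcal B_K$ of radius $t'=\min\{2t,\Delta\}$. If $\eta t\ge t'$, one ball of radius $\eta t$ covers it. Otherwise we use the count just obtained, with $\eta t/t'\ge\eta/2$ in place of $\eta$. Therefore $\sigma(K)\le d-\alpha$.\fin

\pf{Proof of Theorem \ref{sharp}} Let $\mu=\Hd|_K$. Part (a) follows from Lemma \ref{geom}, and then the sufficiency in (b) follows from Theorem \ref{main}.

For the necessity, choose $0<t_0\le\Delta$ with $B(x,t_0)\subset\Bo_r$ for all $x\in K$. Suppose that $\omega=K\cap B(x,t)$ lies in $\Pi(\eta t)$, where $x\in K$, $t\le t_0$ and $\eta\le1$. Then $\Pi$ meets $\Bo_r$, so the psh function $f=\log\dist(\cdot,\Pi)$ satisfies (\ref{class}) with $M_1=\log2$, $M_2=\log r$. We have $\sup_{B(x,t)}f\ge\log t$ and $\sup_\omega f\le\log(\eta t)$. By (\ref{remez}) and (\ref{content}),
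$$
\log\frac1\eta\le c\log\frac2r\,\log\frac{2^daC}b .
$$
So $\eta\ge\eta_0$ for some $\eta_0\in(0,1]$ independent of $x,t,\Pi$. Hence $K$ is diffuse with $\delta=\eta_0t_0/(2\Delta)$.

(c) By (b), applied to a small copy of $K$, the set $K$ is diffuse and $c_*$ is finite. Fix $0<q<r$. Let $B(x,t)\in\mathcal B_K$ and $\eta\le1$, and suppose that $\omega=K\cap B(x,t)\cap\Pi(\eta t)$ has positive measure. Choose $z_0\in\Pi$ with $|z_0-x|\le2t$, and a unit normal $v$ to $\Pi$. For small $\lambda>0$ the homothety $z\mapsto qv+\lambda(z-z_0)$ takes $B(x,t)$ into $\Bo_r$ and takes $\Pi$ to $\Pi'=\{\langle z,v\rangle=q\}$. The function
$$
f(z)=\log\left|\frac{\langle z,v\rangle-q}{1-q\langle z,v\rangle}\right|
$$
satisfies (\ref{class}) with $M_1=0$ and $M_2=\log\frac{r+q}{1+rq}$. On $\Bo_1$ it differs from $\log\dist(\cdot,\Pi')$ by at most $\log\frac1{1-r}$. Apply (\ref{remez}) to the images of $B(x,t)$ and $\omega$. The ratio $t^d/\Hc(\omega)$ is unchanged by the homothety, so
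$$
\log\frac{(1-r)^2}\eta\le c\log\frac{1+rq}{r+q}\,\log\frac{2^daCt^d}{\mu(\omega)} .
$$
This gives (\ref{decay}) with $1/\alpha=c\log\frac{1+rq}{r+q}$. By Lemma \ref{geom}(c), $\alpha\le d-\sigma(K)$. Letting $q\to r$ we get $c\ge c_*$.\fin

\pf{Proof of Theorem \ref{trace}} Choose $N>\nu_K$ with $\beta:=pN<\alpha(\mu)$. Choose $0<s_1\le\Delta$ such that the domain of $f$ contains $B(y,s_1)$ for all $y\in K$. The functions
$$
G_s(y)=\frac{F(y,s_1)-F(y,s)}{\log(s_1/s)}\qquad(0<s<s_1)
$$
are continuous on $K$, majorize $\nu(y,s)$, and decrease to the Lelong number as $s\downarrow0$. By compactness there is $s_0$ such that $\nu(y,s_0)\le G_{s_0}(y)<N$ on $K$. Put $\kappa=s_0/\Delta$.

It suffices to consider $B=B(x,t)\in\mathcal B_K$. Write $S=\sup_{K\cap B}f$. There is $C_1$, independent of $B$, such that
$$
S\le F(y,\kappa t)+C_1\qquad(y\in K\cap B).
$$
Indeed, if $2t\le s_0$, then $S\le F(y,2t)\le F(y,\kappa t)+N\log(2/\kappa)$. Otherwise we use $S\le\max_Kf$ and $F(y,\kappa t)\ge\min_KF(\cdot,\kappa s_0/2)>-\infty$.

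By Lemma \ref{geom}(b) we may apply Theorem \ref{cartan} with $\Phi=\mu$ and $E=K\cap B$. For $H<1$ the exceptional balls do not cover $E$, so (\ref{c1}) shows that $S$ is finite. It also shows that
$$
\mu\{y\in B:\ S-f(y)>C_1+N\log(C/H)\}\le H^{pN}\mu(B)\qquad(0<H\le1).
$$
This is (\ref{JN}), with a new $C$. Integration in $\lambda$ gives
$$
\frac1{\mu(B)}\int_B(S-f)\,d\mu\le\frac Cp .
$$
So the mean oscillation of $f$ on $B$ is at most $2C/p$. By Jensen's inequality $e^S\le e^{C/p}\mu(B)^{-1}\int_Be^fd\mu$, which gives the reverse H\"older inequality for all $q$. Finally, (\ref{JN}) for $B\supset K$ and a slightly larger $p$ shows that $e^{-pf}\in L^1(\mu)$.\fin

\begin{Cor}\label{measures}
Let $\mu$ be a doubling probability measure with diffuse support $K$.

{\rm(a)} For $0<\beta<\alpha(\mu)$ there is $C=C(\mu,\beta)$ such that
$$
\mu\Big\{y\in B:\ |Q(y)|<\epsilon\sup_B|Q|\Big\}\le C\epsilon^{\beta/k}\mu(B)
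$$
for all polynomials $Q$ of degree $k\ge1$, all $B\in\mathcal B_K$ and all $\epsilon>0$. For $\beta>\alpha(\mu)$ this fails in every degree.

{\rm(b)} Let $\omega_{FS}$ be the Fubini--Study form of volume $1$ on $\Co\mathbb P^n\supset\Co^n$. Then $\mu=(\omega_{FS}+dd^c\varphi)^n$ for a H\"older continuous $\omega_{FS}$-psh function $\varphi$.
\end{Cor}

\pf{Proof} (a) Apply (\ref{c1}), with $\Phi=\mu$ and $\kappa=1$, and (\ref{double}) to $f=\frac1k\log|Q|$. Conversely, for $k$-th powers of affine functions the stated inequality implies (\ref{decay}) with $\alpha=\beta$.

(b) By a theorem of Dinh and Nguyen [DN], it suffices to show that $u\mapsto\int u\,d\mu$ is finite and H\"older continuous, for the $L^1(\omega_{FS}^n)$ distance, on the $\omega_{FS}$-psh functions of mean zero. Let $u,u'$ be two of them. Then $f=u+\frac12\log(1+|z|^2)$ and $f'=u'+\frac12\log(1+|z|^2)$ are psh and satisfy (\ref{loggrowth}). Fix $0<\beta<\alpha(\mu)$. By (\ref{c2}) with $t=\Delta$ and $\kappa=1$,
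$$
\mu\{y:\ F(y,s)-f(y)>C(s/(H\Delta))^\gamma\}\le H^\beta\qquad(0<H\le1,\ 0<s\le\Delta).
$$
Since $\gamma<\beta$, it follows that $\int(F(y,s)-f(y))\,d\mu(y)\le C's^\gamma$. In particular $u\in L^1(\mu)$. The sub-mean value inequality for $f'$ on $B(y,s)$ gives
$$
u'(y)-u(y)\le C''s^{-2n}\|u'-u\|_{L^1}+F(y,s)-f(y)
$$
for $\mu$-almost all $y$. Integrate, exchange $u$ and $u'$, and optimize in $s$. This gives H\"older continuity with exponent $\gamma/(2n+\gamma)$.\fin

\begin{Ex}\label{self}
{\rm Let $K$ be the attractor of finitely many contractions $z\mapsto\lambda_iU_iz+z_i$, with $0<\lambda_i<1$ and $U_i$ unitary. Suppose that $K$ lies in no hyperplane. By compactness there is $w>0$ such that $K$ lies in no set $\Pi(w)$. For $B(x,t)\in\mathcal B_K$, the set $K\cap B(x,t)$ contains an image of $K$ under a complex similarity of ratio at least $t\min_i\lambda_i/\Delta$. So $K$ is diffuse. Under the open set condition $K$ is a $d$-set [M, Sect.~4.13--4.14], and Theorems \ref{main} and \ref{trace} apply to it.

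For instance, take the maps $z\mapsto\lambda z+(1-\lambda)v_i$, where $v_0=0$ and $v_1,\dots,v_n$ is the standard basis. Choose $w>0$ so that no $\Pi(2w)$ contains all the $v_i$, and let $\lambda<\min\{1/4,w/\sqrt2\}$. Then $\Pi(w)$ meets at most $n$ of the $n+1$ disjoint pieces of the first generation. Rescaling and iterating gives $\sigma(K)\le\log n/\log(1/\lambda)$. Equality holds, because the attractor of $n$ of the maps lies in a hyperplane. Thus
$$
d=\frac{\log(n+1)}{\log(1/\lambda)},\qquad
c_*=\frac{\log(1/\lambda)}{\log(1+1/n)\,\log\frac{1+r^2}{2r}},
$$
and $d\to0$ as $\lambda\to0$.}
\end{Ex}

\end{document}
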